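\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Rc}{R_{\mathrm{cr}}}
\newcommand{\Kiid}{K^{\mathrm{iid}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bc}{\bm c}
\newcommand{\by}{\bm y}
\newcommand{\bt}{\bm\tau}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Beyond the Error Exponent: The Optimal Leading Coefficient of Block Codes Below the Critical Rate}
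\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\Pe^{\ast}(M,n)\) be the least average error probability of a code with \(M\) words of length \(n\). We determine it up to a factor \(1+o(1)\) on an interval of positive rates just below the critical rate. The result covers every discrete memoryless channel satisfying three regularity conditions, and in particular every binary symmetric channel with crossover probability in \((0,1/2)\). With \(R_0\) the cutoff rate,
\[
\Pe^{\ast}(M,n)=\frac{Me^{-nR_0}}{\sqrt n}\bigl(K^{\ast}+o(1)\bigr),
\qquad K^{\ast}=\Kiid\,\frac{\sqrt{1+2\beta}}{1+\beta}.
\]
Here \(\Kiid\) is the coefficient of i.i.d.\ random coding and \(\beta\ge0\) is an explicit measure of channel asymmetry. On the binary symmetric channel \(\beta=0\), so no code improves on a random code by any constant factor. When \(\beta>0\), both the i.i.d.\ and the constant-composition ensembles are strictly suboptimal. In every asymptotically optimal code, the codeword compositions obey a central limit theorem with an explicit covariance. The converse rests on a theorem that a code cannot asymptotically outperform the ensemble obtained by permuting each of its words at random. The same method gives the optimal leading coefficient of spherical codes on the AWGN channel, at every SNR, on an interval below the critical rate.
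\end{abstract}

\begin{IEEEkeywords}
Discrete memoryless channels, binary symmetric channel, AWGN channels, spherical codes, critical rate, exact asymptotics, leading coefficients.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} error exponent does not distinguish between two codes whose error probabilities differ by a constant factor. To decide which codes are best, one needs the coefficient in front of the exponential, minimized over all codes. Zlatanov \cite{Zlatanov} studied this coefficient for spherical codes of fixed size and dimension at high signal-to-noise ratio (SNR). He reduced the exact error to a pair energy and showed that vanishing deformations of a codebook can lower the coefficient.

This paper takes up the same question in Shannon's regime, where the channel is fixed and the number \(M\) of words grows exponentially with the blocklength \(n\). Here the coefficient of a \emph{random} code is well understood. The difficulty is the converse, which must hold for every code and may not lose even a constant factor.

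We prove such a converse at rates just below the critical rate. For the binary symmetric channel (BSC) with crossover probability \(p\in(0,1/2)\) and \(z=2\sqrt{p(1-p)}\), the result is
\begin{equation}
\Pe^{\ast}(M,n)=\frac{1+z+o(1)}{2\sqrt{2\pi n\,z(1-z)}}\;M\Bigl(\frac{1+z}{2}\Bigr)^{n}.
\label{eq:bsc}
\end{equation}
This is the error probability of a code whose bits are fair coin tosses.

On asymmetric channels the standard ensembles are generally not optimal. The likelihood ratio between two words of slightly different composition is biased, which makes them harder to confuse. Moving a composition away from the optimal input law has a cost. The two effects balance on the scale \(n^{-1/2}\), and the optimal code spreads its compositions according to a specific Gaussian law.

\subsection{Contributions}
\begin{enumerate}
\item \emph{Permutation converse.} Slightly below the critical rate, the exact error of a code is at least \(1-o(1)\) times the union bound of its randomly permuted version (Theorem~\ref{thm:perm}). No linearity, distance or spectrum assumption is made.
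\item \emph{Optimal leading coefficient.} We find \(K^{\ast}\) in closed form for every regular channel, with lattice or nonlattice likelihood ratios (Theorem~\ref{thm:main}(i)).
\item \emph{Structure of optimal codes.} The normalized compositions of any code attaining \(K^{\ast}\) have an explicit Gaussian limit (Theorem~\ref{thm:main}(ii)).
\item \emph{AWGN spherical codes.} We find the optimal coefficient below the critical rate at every SNR (Theorem~\ref{thm:awgn}). As the SNR tends to zero, the result covers all but a vanishing fraction of the subcritical rates.
\end{enumerate}
In general the rate interval supplied by the proof is short, and we have not optimized it. Rates at or above the critical rate are not treated.

\subsection{Relation to Existing Theory}

Above the critical rate, the random-coding and sphere-packing bounds have the same exponent \cite{SGB,Gallager68}. Their prefactors have been studied since Elias \cite{Elias} and Shannon \cite{Shannon}; see \cite{AltugWagner} and its references. Exact asymptotics of random ensembles are given in \cite{Gallager73,Honda}. These are upper bounds on \(\Pe^{\ast}\).

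The closest converse results concern the exponent. Barg and McGregor \cite{BargMcGregor} showed that the random-coding exponent of the BSC with \(p\ge0.046\) remains exact on an interval below the critical rate. Further results for the BSC and the Gaussian channel are due to Burnashev \cite{Burnashev06,Burnashev07} and Ben-Haim and Litsyn \cite{BenHaimLitsyn}. These arguments allow losses of size \(e^{o(n)}\). We know of no published result that determines \(\Pe^{\ast}\) for the BSC within \(1+o(1)\) at a positive rate below capacity.

Several ingredients of our proof have antecedents. Passing to the list that remains after a partial observation goes back to \cite{SGB}. Related devices are the restriction to caps in \cite{Burnashev07,BenHaimLitsyn} and the auxiliary receiver in \cite{SomekhBaruch}. Bounding an energy by a positive semidefinite minorant is the linear-programming method \cite{Sidelnikov,CohnKumar}. Lemma~\ref{lem:balance} is a weighted, quantitative relative of Koml\'os's theorem on nearly symmetric pairs \cite{Komlos}. The plan of reducing the error to a pair energy and then solving a variational problem follows \cite{Zlatanov}.

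\subsection{Organization}

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:perm} states the permutation converse. Section~\ref{sec:loc} reduces the optimization to a Gaussian variational problem, and Section~\ref{sec:main} extracts the coefficient. Section~\ref{sec:app} treats binary-input and Gaussian channels. The technical proofs are in the appendices.

\section{Channel Model and Codebook Design Problem}
\label{sec:model}

\subsection{Channel Model and Exact Error Probability}

Let \(W(y|x)\) be a channel with finite alphabets and \(q=|\cX|\ge2\) inputs. Logarithms are natural. Put \(\mathsf S(u_1,\ldots,u_M)=\sum_iu_i-\max_iu_i\). With equiprobable messages and maximum-likelihood decoding, a code \(\cC=(\bc_1,\ldots,\bc_M)\) in \(\cX^n\) satisfies
\begin{equation}
M\Pe(\cC)=\sum_{\by}\mathsf S\bigl(W^n(\by|\bc_1),\ldots,W^n(\by|\bc_M)\bigr).
\label{eq:Pe}
\end{equation}
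Let \(\Pe^{\ast}(M,n)\) be the minimum of \(\Pe(\cC)\). A sequence of codes has \emph{rate} \(R\) if \(n^{-1}\log M\to R\).

On nonnegative arguments, \(\mathsf S\) is homogeneous and is superadditive over disjoint sets of indices. In particular, deleting words cannot increase \(M\Pe\). Define
\[
k(\bc,\bc')=\sum_{\by}\min\{W^n(\by|\bc),W^n(\by|\bc')\},\qquad
z(\bc,\bc')=\sum_{\by}\sqrt{W^n(\by|\bc)W^n(\by|\bc')}.
\]
Both kernels are positive semidefinite (PSD). The union bound reads
\begin{equation}
M\Pe(\cC)\le\sum_{i<j}k(\bc_i,\bc_j).
\label{eq:union}
\end{equation}

\subsection{Regular Channels}

Let \(\bZ\) be the matrix with entries \(\sum_y\sqrt{W(y|x)W(y|x')}\). Let \(E_0(\rho)=\max_pE_0(\rho,p)\), where
\[
E_0(\rho,p)=-\log\sum_y\Bigl(\sum_xp(x)W(y|x)^{1/(1+\rho)}\Bigr)^{1+\rho}.
\]
We call \(W\) \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(A1)] All transition probabilities are positive.
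\item[(A2)] \(\bZ\) is nonsingular, and the input law \(P^{\ast}\) minimizing \(p^\T\bZ p\) has full support.
\item[(A3)] With \(\Rc=\partial_\rho E_0(1,P^{\ast})\), the function \(E_0(\rho)-\rho\Rc\) is maximized on \([0,\infty)\) only at \(\rho=1\).
\end{itemize}
Then \(\Rc\) is the critical rate, \(R_0=E_0(1)\) is the cutoff rate, and \(\bZ P^{\ast}=e^{-R_0}\bm1\).

Every symmetric channel with positive entries and nonsingular \(\bZ\) is regular. Indeed, the uniform input is then optimal for every \(\rho\), and \(E_0\) is strictly concave \cite[Ch.~5]{Gallager68}. All sufficiently close channels are regular too, since \(E_0\) depends smoothly on \((\rho,W)\) near \(\rho=1\) and \(E_0''(1)<0\). From now on \(W\) is regular.

\subsection{Channel Parameters and the I.I.D.\ Benchmark}

For an input law \(p\), let \((X,X',Y)\) have the law
\begin{equation}
\Pi_p(x,x',y)=\frac{p(x)p(x')\sqrt{W(y|x)W(y|x')}}{p^\T\bZ p}.
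\label{eq:Pi}
\end{equation}
Every law \(P\) on \(\cX\) is the \(X\)-marginal of \(\Pi_p\) for exactly one \(p\). Up to normalization, this \(p\) is the maximizer of the strictly concave function \(\sum_xP(x)\log p(x)-\frac12p^\T\bZ p\) on nonnegative vectors. Hence \(p\mapsto P\) is a homeomorphism of the simplex, and it fixes \(P^{\ast}\). Write \(I(P)=I(X;Y)\) under \(\Pi_p\). Differentiating \(E_0\) gives \(I(P^{\ast})=\Rc\).

The \emph{span} of a set of real numbers is \(h>0\) if the set generates the group \(h\mathbb Z\), and is \(0\) if it generates a dense group. Under \(\Pi_{P^{\ast}}\), put
\[
\Lambda=\log\frac{W(Y|X)}{W(Y|X')},\qquad \sigma^2=\E\Lambda^2,\qquad s(x)=\E[\Lambda\mathbf 1\{X=x\}].
\]
By symmetry \(\E\Lambda=0\). Let \(\bQ\) be the law of \((X,X')\), written as a matrix, and let \(h\) be the span of the values of \(\Lambda\). Define \(\kappa_h=h\coth(h/4)\), with \(\kappa_0=4\), and
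\begin{equation}
B_n=\frac{Me^{-nR_0}}{\sqrt n},\qquad
\Kiid=\frac{\kappa_h}{2\sigma\sqrt{2\pi}},\qquad
\beta=\frac{\bm s^\T\bQ^{-1}\bm s}{\sigma^2}.
\label{eq:constants}
\end{equation}
For codes with i.i.d.\ \(P^{\ast}\) letters, the average union bound is \(B_n(\Kiid+o(1))\). This is the benchmark.

\section{The Permutation Converse}
\label{sec:perm}

For a kernel \(H\), let \(\overline H(\bc,\bc')\) be its average when the coordinates of \(\bc\) and of \(\bc'\) are permuted independently and uniformly. Suppose \(H\) is PSD and invariant under simultaneous permutations. The symmetrized counting measure of a code is an average of measures of equal energy, so convexity gives
\begin{equation}
\sum_{i,j}H(\bc_i,\bc_j)\ge\sum_{i,j}\overline H(\bc_i,\bc_j).
\label{eq:sym}
\end{equation}
For \(H=k\) at the rates considered here, \eqref{eq:sym} is useless, because the diagonal terms alone exceed the right side exponentially. The next theorem removes the diagonal and replaces the union bound by the exact error.

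\begin{theorem}[Permutation converse]
\label{thm:perm}
For every compact set \(\cU\) of strictly positive input laws there is \(\delta_0>0\) with the following property. Let \(P_n\in\cU\) converge to \(P\). Consider codes of rate \(R\in(I(P)-\delta_0,I(P))\) all of whose words have composition \(P_n+O(n^{-1/2})\). Then
\begin{equation}
M\Pe(\cC)\ge\Bigl(\frac12-o(1)\Bigr)\sum_{i,j}\overline k(\bc_i,\bc_j).
\label{eq:perm}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:perm}.
\end{IEEEproof}

The idea is to hide from the receiver an amount of information of order \(\eps\) per symbol, so that a list of rate \(\eps^{5/4}\) remains. This rate is much smaller than \(\eps\), which makes three-way confusions negligible. It is much larger than \(\eps^2\), which allows a Taylor truncation of the pair kernel to suppress the diagonal without changing the permutation average.

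\section{Localization and Variational Characterization}
\label{sec:loc}

The right side of \eqref{eq:perm} depends on the code only through its compositions. This section optimizes over them.

\subsection{The Limiting Pair Kernel}

Let \(\bD=\operatorname{diag}P^{\ast}\). For a word of composition \(P_{\bc}\), define the scaled offset
\[
\bt(\bc)=\sqrt n\,\bD^{-1/2}(P_{\bc}-P^{\ast}).
\]
It lies in the hyperplane \(\mathcal V\) orthogonal to \(\sqrt{P^{\ast}}\). Define operators on \(\mathcal V\) by
\begin{gather*}
\bC=\bD^{-1/2}\bQ\bD^{-1/2},\qquad
\widetilde\bC=\bC+2\sigma^{-2}\bD^{-1/2}\bm s\bm s^\T\bD^{-1/2},\\
\bA=\bI-(\bI+\bC)^{-1},\qquad \bB=(\bI-\widetilde\bC)^{-1}-\bI.
\end{gather*}
Appendix~\ref{app:tools} shows that \(0\prec\bC\preceq\widetilde\bC\prec\bI\). Put
\begin{equation}
\cG(\bt,\bt')=\frac{\exp\{\frac14(\bt+\bt')^\T\bA(\bt+\bt')-\frac14(\bt-\bt')^\T\bB(\bt-\bt')\}}{\sqrt{\det(\bI+\bC)\det(\bI-\widetilde\bC)}}.
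\label{eq:G}
\end{equation}

To describe lattice effects, fix an output \(y_0\) and put \(b(\bc)=\sum_r\log W(y_0|c_r)\). Let \(h_0\) be the span of the numbers
\[
\log\frac{W(y|x)W(y_0|x')}{W(y|x')W(y_0|x)}.
\]
Set \(\chi(u)=h_0\sum_{j\in\mathbb Z}e^{-|u+jh_0|/2}\) if \(h_0>0\), and \(\chi\equiv4\) if \(h_0=0\). The function \(\chi\) is positive definite and lies between two positive constants.

\begin{lemma}[Averaged pair kernel]
\label{lem:kernel}
Let \(\cU\) be as in Theorem~\ref{thm:perm}, let \(P_n\in\cU\), and let \(\bc,\bc'\) have compositions \(P_n+O(n^{-1/2})\). The following hold uniformly.
\begin{itemize}
\item[(i)] \(\overline k\asymp n^{-1/2}\overline z\), and \(\overline z\ge\exp\{-nR_0+c_0n\|P_n-P^{\ast}\|^2-O(1)\}\), where \(c_0>0\) depends only on \(W\) and \(\cU\).
\item[(ii)] If \(P_n=P^{\ast}\), then
\[
\overline k(\bc,\bc')=\frac{e^{-nR_0}}{\sigma\sqrt{2\pi n}}\Bigl(\chi\bigl(b(\bc)-b(\bc')\bigr)\,\cG\bigl(\bt(\bc),\bt(\bc')\bigr)+o(1)\Bigr).
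\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tools}.
\end{IEEEproof}

\subsection{Localization of Competitive Codes}

Let \(\mu_{\cC}\) be the empirical law of \(\bt(\bc_1),\ldots,\bt(\bc_M)\).

\begin{lemma}[Localization]
\label{lem:loc}
There is \(R_1\in(0,\Rc)\) such that, for codes of rate \(R\in(R_1,\Rc)\) with \(\Pe(\cC)=O(B_n)\), the laws \(\mu_{\cC}\) are tight. Moreover, Theorem~\ref{thm:perm} applies at these rates with \(P_n=P^{\ast}\).
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:loc}.
\end{IEEEproof}

\subsection{Solution of the Variational Problem}

\begin{proposition}[Gaussian minimizer]
\label{prop:var}
The kernel \(\cG\) is PSD. Every probability law \(\mu\) on \(\mathcal V\) satisfies
\[
\iint\cG\,d\mu\,d\mu\ge\frac{\sqrt{1+2\beta}}{1+\beta}.
\]
Equality holds exactly for \(\mu^{\ast}=\mathcal N(\bm0,\bS)\), where \(\bS=\bI+\frac12(\bC^{-1}-\widetilde\bC^{-1})\).
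\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:loc}.
\end{IEEEproof}

\section{The Optimal Leading Coefficient by Matching Bounds}
\label{sec:main}

\begin{theorem}[Optimal leading coefficient]
\label{thm:main}
Let \(W\) be regular, let \(R_1\) be as in Lemma~\ref{lem:loc}, and suppose \(n^{-1}\log M\to R\in(R_1,\Rc)\).
\begin{itemize}
\item[(i)] With the constants in \eqref{eq:constants},
\begin{equation}
\Pe^{\ast}(M,n)=B_n\bigl(K^{\ast}+o(1)\bigr),\qquad
K^{\ast}=\frac{\kappa_h}{2\sigma\sqrt{2\pi}}\cdot\frac{\sqrt{1+2\beta}}{1+\beta}.
\label{eq:main}
\end{equation}
\item[(ii)] If \(\Pe(\cC)/\Pe^{\ast}(M,n)\to1\), then \(\mu_{\cC}\) converges weakly to \(\mathcal N(\bm0,\bS)\).
\end{itemize}
\end{theorem}

\begin{IEEEproof}
We first deal with \(\chi\). If \(h_0=0\), then \(h=0\) and \(\chi\equiv\kappa_h\). Otherwise, let \(\mathbb H\) be the closed subgroup of \(\mathbb R/h_0\mathbb Z\) generated by the numbers \(\log[W(y_0|x)/W(y_0|x')]\). It equals \(h\mathbb Z/h_0\mathbb Z\) if \(h>0\), and the whole circle if \(h=0\). It contains every difference \(b(\bc)-b(\bc')\), and the mean of \(\chi\) over \(\mathbb H\) is \(\kappa_h\). The Fourier coefficients of \(\chi\) on \(\mathbb H\) are nonnegative. Hence
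\begin{equation}
\chi\bigl(b(\bc)-b(\bc')\bigr)-\kappa_h\quad\text{is a PSD kernel.}
\label{eq:chi}
\end{equation}

\emph{Achievability.} Let \(\phi\ge0\) be continuous with compact support, and suppose \(\mu=\phi\,\mathcal N(\bm0,\bI)\) is a probability law. Draw the words independently with probability proportional to \(\phi(\bt(\bc))\prod_rP^{\ast}(c_r)\).

A nontrivial character of \(\mathbb H\) is nonconstant on the input letters, so its mean under \(P^{\ast}\) has modulus less than one. Taking joint characteristic functions, we see that \((\bt(\bc),\bt(\bc'))\) tends in law to \(\mu\otimes\mu\), while \(b(\bc)-b(\bc')\) becomes uniform on \(\mathbb H\) and independent of it. By \eqref{eq:union} and Lemma~\ref{lem:kernel}(ii),
\[
\limsup\Pe^{\ast}/B_n\le\Kiid\iint\cG\,d\mu\,d\mu.
\]
Letting \(\mu\) run through normalized truncations of \(\mu^{\ast}\) gives \(\limsup\Pe^{\ast}/B_n\le K^{\ast}\).

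\emph{Converse.} Take codes with \(\limsup\Pe(\cC)/B_n\le K^{\ast}\), for example optimal codes. By Lemma~\ref{lem:loc}, every subsequence has a further subsequence along which \(\mu_{\cC}\) tends to a probability law \(\mu\). For large fixed \(u\), the words with \(\|\bt\|<u\) form a subcode of rate \(R\). Apply Theorem~\ref{thm:perm} and Lemma~\ref{lem:kernel}(ii) to this subcode. Since \(\cG\) is PSD, \eqref{eq:chi} allows us to replace \(\chi\) by \(\kappa_h\). Along the subsequence,
\[
\liminf\Pe(\cC)/B_n\ge\Kiid\iint_{\|\bt\|,\|\bt'\|<u}\cG\,d\mu\,d\mu.
\]
Let \(u\to\infty\). Proposition~\ref{prop:var} shows that \(\Pe(\cC)/B_n\to K^{\ast}\) and \(\mu=\mu^{\ast}\). This proves both parts.
\end{IEEEproof}

Since \(\bS\succeq\bI\), no sequence of constant-composition codes attains \(K^{\ast}\). If \(\beta=0\), i.i.d.\ random coding attains it. If \(\beta>0\), then \(K^{\ast}<\Kiid\) and \(\bS-\bI\) has rank one. The compositions must then fluctuate more than i.i.d.\ compositions in exactly one direction.

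\section{Application to Binary-Input and Gaussian Channels}
\label{sec:app}

\subsection{Binary-Input Channels}

For a binary-input channel with positive entries and distinct rows, (A2) holds with \(P^{\ast}\) uniform. Put
\[
m_j=\sum_y\sqrt{W(y|0)W(y|1)}\Bigl(\log\frac{W(y|0)}{W(y|1)}\Bigr)^j,\qquad z=m_0.
\]
Then
\[
e^{-R_0}=\frac{1+z}2,\qquad\sigma^2=\frac{m_2}{1+z},\qquad\beta=\frac{m_1^2}{(1-z)m_2}.
\]
For the BSC, \(h=\log[(1-p)/p]\), \(m_1=0\), \(m_2=zh^2\), and \(\coth(h/4)=\sqrt{(1+z)/(1-z)}\). Substitution in \eqref{eq:main} gives \eqref{eq:bsc}.

The function \(m_1\) is analytic in the two crossover probabilities and is not identically zero. Hence arbitrarily close to every BSC there are regular channels with \(K^{\ast}<\Kiid\).

\subsection{AWGN Spherical Codes}

Consider the model of \cite{Zlatanov}. The words are unit vectors in \(\mathbb R^n\), and the receiver observes \(\sqrt{n\gamma}\,\bc_i\) in standard Gaussian noise. Let \(\Pe^{\ast}(M,n;\gamma)\) be the minimum error probability. Put
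\[
\varrho=\frac{\gamma}{2+\sqrt{4+\gamma^2}},\qquad
\Rc=-\tfrac12\log(1-\varrho),\qquad
R_0=\tfrac14\gamma(1-\varrho)-\tfrac12\log(1-\varrho^2).
\]

\begin{theorem}[Optimal leading coefficient of spherical codes]
\label{thm:awgn}
For every \(\gamma>0\) there is \(R_1<\Rc\) such that, whenever \(n^{-1}\log M\to R\in(R_1,\Rc)\),
\begin{equation}
\Pe^{\ast}(M,n;\gamma)=\frac{Me^{-nR_0}}{\sqrt{\pi n\gamma(1-\varrho)(1-\varrho^4)}}\bigl(1+o(1)\bigr).
\label{eq:awgn}
\end{equation}
For all small \(\gamma\) one may take \(R_1=\gamma^{5/4}\), whereas \(\Rc\sim\gamma/8\).
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:awgn}.
\end{IEEEproof}

\section{Conclusion}

On an interval below the critical rate, we have determined the minimum error probability up to a factor \(1+o(1)\), for regular discrete channels and for AWGN spherical codes. In the discrete case, random coding can be improved only through the choice of the law of the compositions. The best law is Gaussian, and it gains the factor \(\sqrt{1+2\beta}/(1+\beta)\) over i.i.d.\ coding.

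The proof does not identify the largest interval on which \eqref{eq:main} holds. It also does not reach rates above the critical rate, where confusions among arbitrarily many words contribute to the coefficient.

\appendices

\section{Pair Estimates}
\label{app:tools}

We use freely the fact that sums and entrywise products of PSD matrices are PSD.

\subsection{Weighted Words and a Local Limit Estimate}

Fix \(0<\eps\le1\). Put \(\theta(y_0)=1\), \(\theta(y)=\eps\) for \(y\ne y_0\), and
\[
G_x(y)=\theta(y)W(y|x)/W(y_0|x).
\]
A \emph{weighted word} is a pair \((a,\bc)\) with \(a>0\) and \(\bc\in\cX^m\). Its likelihood is \(F(\by)=a\prod_rG_{c_r}(y_r)\). Permutations act on \(\bc\) and leave \(a\) fixed. For \(\eps=1\) and \(a=e^{b(\bc)}\), we recover \(F=W^m(\cdot|\bc)\).

For two weighted words, put \(z=\sum_{\by}\sqrt{FF'}\) and \(k=\sum_{\by}\min\{F,F'\}\). Let \(L=\log(F/F')\), viewed under the product law \(\sqrt{FF'}/z\). Then
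\[
k=z\omega,\qquad\omega=\E e^{-|L|/2}.
\]
For \(T>0\) define the smoothed quantity
\begin{equation}
\omega^T=\frac1{2\pi\sqrt m}\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)\E e^{\mathrm itL/\sqrt m}\,dt.
\label{eq:omegaT}
\end{equation}
The Fej\'er kernel is nonnegative, so \(0\le\omega^T\le T/\sqrt m\).

\begin{lemma}
\label{lem:llt}
Consider pairs whose joint type has all entries above a fixed positive constant. Let \(g\) be the value at zero of the normal density with the mean and variance of \(L\). This variance has order \(m\). Uniformly in the pair, for each fixed \(T\),
\[
\omega=\chi\bigl(\log(a/a')\bigr)g+o(m^{-1/2}),\qquad
|\omega^T-g|\le\bigl(C/T+o(1)\bigr)m^{-1/2},
\]
where \(C\) does not depend on \(T\).
\end{lemma}

\begin{IEEEproof}
The variable \(L-\log(a/a')\) is a sum of independent bounded terms. Their laws are indexed by pairs of letters, and each has \(0\) in its support. Group a fixed fraction of the terms into i.i.d.\ blocks containing one term of each law. The support of a block contains \(0\) and has span \(h_0\).

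Apply the local limit theorem to the sum of the blocks. If \(h_0>0\), each lattice probability is \(h_0\) times the matching normal density, up to a uniform \(o(m^{-1/2})\) \cite{GnedenkoKolmogorov}. If \(h_0=0\), the corresponding statement holds for intervals of fixed length \cite{Stone}. Integrate the estimate against a translate of \(e^{-|u|/2}\), and average over the remaining terms using the central limit theorem. This gives the first claim.

For the second, replace the characteristic function in \eqref{eq:omegaT} by its Gaussian approximation and use Fourier inversion.
\end{IEEEproof}

\subsection{Dominant Pairs Are Nearly Symmetric}

For words \(\bc_i,\bc_j\in\cX^m\), let \(n_{ij}(x,x')\) count the coordinates carrying \((x,x')\). The \emph{imbalance} of the pair is \(\max_{x,x'}|n_{ij}(x,x')-n_{ij}(x',x)|\).

\begin{lemma}
\label{lem:balance}
Let \(\mathbf K\) be a positive definite real symmetric \(q\times q\) matrix with positive entries, and put \(\Phi_{ij}=\prod_rK(c_{ir},c_{jr})\). Let \((\nu_{ij})\) be PSD with nonnegative entries. For every \(u>0\), the pairs of imbalance above \(u\sqrt m\) carry at most a fraction \(q^2e^{-cu^2}\) of \(\sum_{i,j}\nu_{ij}\Phi_{ij}\). Here \(c>0\) depends only on \(\mathbf K\).
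\end{lemma}

\begin{IEEEproof}
We may assume \(u\le\sqrt m\). Fix \(x\ne x'\) and \(0<t\le1/2\). Form \(\mathbf K_t\) by multiplying \(K(x,x')\) by \(1+t\) and \(K(x',x)\) by \(1-t\). Then \(\mathbf K_t=\mathbf K^{1/2}(\bI+t\mathbf R)\mathbf K^{1/2}\) with \(\mathbf R\) antisymmetric. Therefore \(\|\bI+t\mathbf R\|=(1+t^2\|\mathbf R\|^2)^{1/2}\le e^{Ct^2}\).

Write \(\nu_{ij}=\langle\bm u_i,\bm u_j\rangle\), and let \(\bm e_x\) be the standard basis vectors. Put \(\bm w=\sum_i\bm u_i\otimes\bigotimes_r\mathbf K^{1/2}\bm e_{c_{ir}}\). Then
\begin{align*}
\sum_{i,j}\nu_{ij}\Phi_{ij}(1+t)^{n_{ij}(x,x')}(1-t)^{n_{ij}(x',x)}
&=\bigl\langle\bm w,\bigl(\bI\otimes(\bI+t\mathbf R)^{\otimes m}\bigr)\bm w\bigr\rangle\\
&\le e^{Ct^2m}\sum_{i,j}\nu_{ij}\Phi_{ij}.
\end{align*}
All terms on the left are nonnegative. If \(n_{ij}(x,x')-n_{ij}(x',x)>u\sqrt m\), the extra factor is at least \(e^{tu\sqrt m-t^2m}\). Take \(t=u/[2(C+1)\sqrt m]\) and sum over \((x,x')\).
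\end{IEEEproof}

\subsection{The Averaged Pair Kernel}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:kernel}]
Let \(p\) correspond to \(P_n\) in \eqref{eq:Pi}. Let \(\mathcal T,\mathcal T'\) be the type classes of \(\bc,\bc'\), and put \(\zeta(\bc)=\prod_rP_n(c_r)/p(c_r)\). Directly from \eqref{eq:Pi},
\begin{equation}
\overline z=(p^\T\bZ p)^n\zeta(\bc)\zeta(\bc')\frac{\Pi_p^n(\mathcal T\times\mathcal T')}{P_n^n(\mathcal T)P_n^n(\mathcal T')},\qquad
\overline k=\overline z\;\E\bigl[e^{-|L|/2}\bigm|\mathcal T\times\mathcal T'\bigr].
\label{eq:barz}
\end{equation}
The law of \((X,X')\) has positive entries. By the multinomial local limit theorem, the fraction in \eqref{eq:barz} is asymptotic to the corresponding ratio of Gaussian densities, so it is of order one. By the same theorem, the \(\sqrt n\)-scaled fluctuation of the joint type of \((X,X')\), given \(\mathcal T\times\mathcal T'\), is asymptotically the conditioned Gaussian.

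Given this joint type, the mean of \(L/\sqrt n\) is a linear function of the scaled fluctuation. Apply Lemma~\ref{lem:llt} with \(\eps=1\) and average. The expectation in \eqref{eq:barz} equals
\[
n^{-1/2}\bigl[\chi(b(\bc)-b(\bc'))\,f+o(1)\bigr].
\]
Here \(f\) is the density at zero of the Gaussian approximation to \(L/\sqrt n\), given the two compositions. Hence \(\overline k\asymp n^{-1/2}\overline z\).

Put \(v=\sqrt n\|p-P^{\ast}\|\). Since \(p^\T\bZ p=e^{-R_0}+(p-P^{\ast})^\T\bZ(p-P^{\ast})\), we have \((p^\T\bZ p)^n\ge e^{-nR_0+cv^2}\). The map \(p\mapsto P_n\) is Lipschitz and fixes \(P^{\ast}\). Thus \(\sqrt n\|P_n-P^{\ast}\|\le Cv\), and \(\log\zeta(\bc)=nD(P_n\|p)+O(v)\ge-O(v)\). This proves (i).

For (ii), take \(p=P^{\ast}\), so that \(\zeta=1\). Let \((\bt,\bt',\lambda)\) be the Gaussian limit of the two offsets and \(L/\sqrt n\). It is nondegenerate, because \(\Pi_{P^{\ast}}\) has full support and \(\Lambda\) depends on \(Y\). The preceding computation gives (ii), with \(\cG\) replaced by the density of \((\bt,\bt')\) given \(\lambda=0\), divided by the product of two standard normal densities.

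Now \(\bt\) and \(\bt'\) have covariance \(\bI\) and cross-covariance \(\bC\). Their covariances with \(\lambda\) are \(\pm\bD^{-1/2}\bm s\). Given \(\lambda=0\), the vectors \((\bt+\bt')/\sqrt2\) and \((\bt-\bt')/\sqrt2\) are therefore independent, with covariances \(\bI+\bC\) and \(\bI-\widetilde\bC\). This yields \eqref{eq:G} and shows that \(\widetilde\bC\prec\bI\). Finally, \(\bC\succ0\) because \(\bQ=e^{R_0}\bD\bZ\bD\).
\end{IEEEproof}

\section{Proof of the Permutation Converse}
\label{app:perm}

\subsection{Short Lists}

\begin{lemma}
\label{lem:list}
Let \(p_0>0\). Let \(\eps\) be sufficiently small in terms of \(W\) and \(p_0\), and put \(\ell=\eps^{5/4}\). Let \(P'\) be an input law with all entries at least \(p_0\). As \(m\to\infty\), consider lists of \(N\le e^{\ell m+o(m)}\) weighted words \((a_i,\bc_i)\) of length \(m\). Assume, uniformly, that their compositions tend to \(P'\) and differ from one another by \(O(m^{-1/2})\), and that \(\log(a_i/a_j)=O(\sqrt m)\). Then
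\begin{equation}
\cE:=\sum_{\by}\mathsf S(F_1,\ldots,F_N)\ge\Bigl(\frac12-o(1)\Bigr)\sum_{i,j}\overline k_{ij}-Ne^{\ell m/2}\min_{i,j}\overline z_{ij}.
\label{eq:list}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Positive constants \(c,C\) depend only on \(W\) and \(p_0\). Constants \(c_1,C_1\) and asymptotic notation may also depend on \(\eps\) and on the constants in the hypotheses. All statements are for large \(m\).

\emph{Step 1: Gram representation.} Put \(\bm g_x=(\sqrt{W(y|x)/W(y_0|x)})_{y\ne y_0}\) and
\[
J(x,x')=\log\sum_y\sqrt{G_x(y)G_{x'}(y)}=\log(1+\eps\langle\bm g_x,\bm g_{x'}\rangle).
\]
By (A2), the vectors \(\bm g_x\) are affinely independent. Hence \(c\eps\|\bm u\|^2\le\bm u^\T\mathbf J\bm u\le C\eps\|\bm u\|^2\) for all \(\bm u\) with zero sum. Define
\[
J_0(x,x')=(\bm e_x-P')^\T\mathbf J(\bm e_{x'}-P'),\qquad
\Gamma_{ij}=\frac1m\sum_r(\bm e_{c_{ir}}-P')(\bm e_{c_{jr}}-P')^\T.
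\]
The joint type of \((\bc_i,\bc_j)\) is \(P'\otimes P'+\Gamma_{ij}+o(1)\). The matrix \(U_{ij}=\sum_rJ_0(c_{ir},c_{jr})\) is the Gram matrix of the vectors \(\bm v_i=(\bm e_{c_{ir}}-P')_r\) in the inner product defined by \(\mathbf J\). It satisfies \(|U_{ij}|\le C\eps m\|\Gamma_{ij}\|_\infty\) and \(U_{ii}\ge c\eps m\), where \(\|\cdot\|_\infty\) is the largest absolute entry.

Since \(J-J_0\) has the form \(f(x)+f(x')\), we have
\[
z_{ij}=w_iw_je^{U_{ij}}.
\]
The numbers \(w_i>0\) are permutation invariant, and \(w_i/w_j=e^{O(\sqrt m)}\). Put \(w=\max_iw_i\).

Under random permutations, Pinsker's inequality bounds the probability of a joint type by \(\exp\{-m\|\Gamma\|_\infty^2/2+o(m)\}\). Consequently
\begin{equation}
\overline{e^{2|U|}}\le e^{C\eps^2m},\qquad w^2e^{-o(m)}\le\overline z_{ij}\le w^2e^{C\eps^2m}.
\label{eq:mgf}
\end{equation}

Put \(\eta=\sqrt\eps\) and \(\Phi_{ij}=e^{\eta U_{ij}}\). The matrix \(\mathbf K\) with entries \(e^{\eta J_0(x,x')}\) dominates \(\bm1\bm1^\T+\eta\mathbf J_0\succ0\). Thus Lemma~\ref{lem:balance} applies to \(\Phi\). The matrix \((\Phi_{ij}-1)\) is PSD.

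\emph{Step 2: few pairs are strongly correlated.} We have \(\cE\ge k_{ij}\) for \(i\ne j\). By \eqref{eq:mgf}, a single pair with \(k_{ij}\ge w^2e^{3\ell m}\) proves the lemma. Assume there is none.

The variance of \(L\) is \(O(m)\), so Jensen's inequality gives \(\omega_{ij}\ge\exp\{-|\E L|/2-O(\sqrt m)\}\). A coordinate carrying \((x,x')\) contributes to \(\E L\) an antisymmetric function of \((x,x')\), bounded by \(C\eps\). For \(i\ne j\) this has two consequences. First,
\begin{equation}
U_{ij}\le3\ell m+o(m)\quad\text{if the imbalance is at most }m^{2/3}.
\label{eq:Ubound}
\end{equation}
Second, if \(d_{ij}\) is the Hamming distance, then \(c\eps m-C\eps d_{ij}\le3\ell m+o(m)\). Hence
\begin{equation}
d_{ij}\ge cm.
\label{eq:dist}
\end{equation}

For a unit vector \(\bm u\), let \(\mathcal I=\{i:\langle\bm v_i,\bm u\rangle\ge2\sqrt{\ell m}\}\). The matrix \(U_{ij}-\langle\bm v_i,\bm u\rangle\langle\bm v_j,\bm u\rangle\) is PSD. Summing over \(\mathcal I^2\) therefore gives \(\sum\Phi_{ij}U_{ij}\ge4\ell m\sum\Phi_{ij}\). By \eqref{eq:Ubound} and Lemma~\ref{lem:balance} with \(\nu\equiv1\), the off-diagonal terms contribute at most \((3\ell m+o(m))\sum\Phi_{ij}\). So the diagonal contributes at least \(\frac12\ell m|\mathcal I|^2\). Each diagonal term is at most \(C\eps me^{C\eta\eps m}\). It follows that
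\begin{equation}
|\mathcal I|\le e^{C\eps^{3/2}m}.
\label{eq:bessel}
\end{equation}

Call \(i\) and \(j\) \emph{linked} if \(\|\Gamma_{ij}\|_\infty>\eps^{1/9}\). Every index is linked to itself. For fixed \(i\), each entry of \(\Gamma_{ij}\) is a linear functional of \(\bm v_j\) of norm at most \(C/\sqrt{\eps m}\). Since \(C\sqrt{\ell/\eps}<\eps^{1/9}\), \eqref{eq:bessel} shows that each index has at most \(e^{C\eps^{3/2}m}\) links.

Call a pair \emph{good} if no index is linked to both of its members. At most \(Ne^{C\eps^{3/2}m}\) pairs are not good. A good pair is unlinked. An unlinked pair has \(|U_{ij}|\le C\eps^{10/9}m\) and satisfies the hypothesis of Lemma~\ref{lem:llt}.

\emph{Step 3: three-way confusions are negligible.} Say that two indices are \emph{tied} at \(\by\) if \(|\log(F_i/F_j)|\le\sqrt m\). A tie is \emph{isolated} if neither index is tied with a third. Isolated ties form a matching, so the sum of \(\min\{F_i,F_j\}\) over them is at most \(\mathsf S(F_1,\ldots,F_N)\).

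Let \((i,j)\) be good. Outputs at which \(i\) and \(j\) are not tied contribute at most \(z_{ij}e^{-\sqrt m/2}\) to \(k_{ij}\). Let \(l\) be a third index. After interchanging \(i\) and \(j\) if necessary, \(l\) is not linked to \(j\).

For \(x\ne x''\), the laws proportional to \(\sqrt{G_xG_{x'}}\) and to \(\sqrt{G_{x''}G_{x'}}\) have Bhattacharyya coefficient at most \(1-c\eps\), because \(\bm g_x\ne\bm g_{x''}\). So the outputs at which \(i,j\) are tied and \(l\) is tied with one of them contribute at most
\[
e^{2\sqrt m}\sum_{\by}F_j^{1/2}(F_iF_l)^{1/4}
\le e^{2\sqrt m}\sqrt{z_{ij}z_{jl}}\,e^{-c\eps d_{il}}
\le z_{ij}e^{-c\eps m}.
\]
The last step uses \eqref{eq:dist} and the bound on \(U\) for unlinked pairs. Since \(\ell\ll\eps\), the sum over \(l\) is still exponentially smaller than \(z_{ij}\). Summing over ordered good pairs,
\begin{equation}
2\cE\ge\sum_{\text{good}}z_{ij}\bigl(\omega_{ij}-o(m^{-1/2})\bigr)_+.
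\label{eq:iso}
\end{equation}

\emph{Step 4: truncation.} Let \(\mathsf e_d(u)=\sum_{j\le d}u^j/j!\). For odd \(d\) and all real \(u\), we have \(\mathsf e_d(u)\le e^u\) and \(\mathsf e_{d-1}(u)>0\). Define the PSD kernels
\[
H^{(d)}_{ij}=w_iw_j\,\mathsf e_d\bigl((1-\eta)U_{ij}\bigr)\Phi_{ij}.
\]
Note that \(|e^u-\mathsf e_d(u)|\le2^{-d}e^{2|u|}\). By \eqref{eq:mgf}, we can choose an odd \(d=C\eps^2m+O(1)\) such that \(H=H^{(d)}\) satisfies
\begin{equation}
H_{ij}\le z_{ij},\qquad\overline{(z-H)}_{ij}\le w_iw_je^{-\eps^2m}.
\label{eq:trunc}
\end{equation}
Also \(|\mathsf e_d((1-\eta)U_{ij})|\le(C\eps m/d)^d\), so \(|H_{ij}|\le w^2e^{C\eps^{3/2}m}\). Hence
\begin{equation}
\sum_{\text{not good}}|H_{ij}|\le\Delta:=Nw^2e^{C\eps^{3/2}m}.
\label{eq:Delta}
\end{equation}
In particular, the diagonal is now small.

Put \(\Sigma=\sum_{i,j}(H_{ij})_+\). Each term of the Taylor sum is PSD, so
\begin{equation}
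\Bigl(\sum_iw_i\Bigr)^2\le\sum_{i,j}H^{(d-1)}_{ij}\le\sum_{i,j}H_{ij}\le\Sigma.
\label{eq:chain}
\end{equation}
Together with \eqref{eq:sym} and \eqref{eq:trunc}, this gives \(\sum_{i,j}\overline z_{ij}\le2\Sigma\). Since \((H_{ij})_+\le z_{ij}\), \eqref{eq:iso} implies
\begin{equation}
2\cE\ge\sum_{\text{good}}(H_{ij})_+\,\omega_{ij}-o(m^{-1/2})\Sigma.
\label{eq:iso2}
\end{equation}

\emph{Step 5: control of \(\Sigma\).} For \(u\ge0\) we have \(\mathsf e_d(u)\le(1+u/d)\mathsf e_{d-1}(u)\). For \(u<0\) we have \(\mathsf e_d(u)\le\mathsf e_{d-1}(u)\). Thus \((H_{ij})_+\le C_1H^{(d-1)}_{ij}\).

Apply Lemma~\ref{lem:balance} with \(\nu_{ij}=H^{(d-1)}_{ij}/\Phi_{ij}\), and use \eqref{eq:chain}. For a large fixed \(u\), the pairs of imbalance above \(u\sqrt m\) contribute at most half of \(\Sigma\). The remaining good pairs have \(\E L=O(\sqrt m)\), so \(\omega_{ij}\ge c_1m^{-1/2}\) by Lemma~\ref{lem:llt}. Now \eqref{eq:Delta} and \eqref{eq:iso2} give
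\begin{equation}
m^{-1/2}\Sigma\le C_1(\cE+\Delta).
\label{eq:Sigma}
\end{equation}

\emph{Step 6: symmetrization.} Fix \(\delta>0\) and write \(\chi_{ij}=\chi(\log(a_i/a_j))\). By Lemma~\ref{lem:llt}, there is \(T\) such that \(|\omega_{ij}-\chi_{ij}\omega^T_{ij}|\le\delta m^{-1/2}\) whenever \(\|\Gamma_{ij}\|_\infty\le\eps^{1/9}\).

Let \(\varphi_t(x,x')\) be the characteristic function of the term of \(L\) at a coordinate carrying \((x,x')\). Then
\[
\Phi_{ij}\,\E e^{\mathrm itL}=(a_i/a_j)^{\mathrm it}\prod_r(K\varphi_t)(c_{ir},c_{jr}).
\]
The matrix with entries \(K(x,x')\varphi_t(x,x')\) is Hermitian, and it equals \(\mathbf K\succ0\) at \(t=0\). It is therefore PSD for \(|t|\le T/\sqrt m\). By \eqref{eq:omegaT}, \(\Phi\omega^T\) is a PSD kernel on weighted words, and hence so is \(\chi H\omega^T\).

Using \(\omega^T\ge0\), then \eqref{eq:Delta}, and then \eqref{eq:sym}, we obtain
\begin{align*}
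\sum_{\text{good}}(H_{ij})_+\,\omega_{ij}
&\ge\sum_{i,j}\chi_{ij}H_{ij}\omega^T_{ij}-\delta m^{-1/2}\Sigma-\Delta\\
&\ge\sum_{i,j}\chi_{ij}\overline{(H\omega^T)}_{ij}-\delta m^{-1/2}\Sigma-\Delta.
\end{align*}

Under random permutations, \(\|\Gamma\|_\infty>\eps^{1/9}\) has probability at most \(\exp\{-\eps^{2/9}m/3\}\), whereas always \(e^{U}\le e^{C\eps m}\). Together with \eqref{eq:trunc}, this shows that
\[
\chi_{ij}\overline{(H\omega^T)}_{ij}\ge\overline k_{ij}-\delta m^{-1/2}\overline z_{ij}-w_iw_je^{-c_1m}.
\]
Sum this over \(i,j\), and use \eqref{eq:chain}--\eqref{eq:Sigma}:
\[
2\cE\ge\sum_{i,j}\overline k_{ij}-4\delta C_1(\cE+\Delta)-\Delta.
\]
The constant \(C_1\) does not depend on \(\delta\). By \eqref{eq:mgf} and \(\eps^{3/2}\ll\ell\), the quantity \(\Delta\) is exponentially smaller than \(Ne^{\ell m/2}\min\overline z_{ij}\). Letting \(\delta\) tend slowly to zero proves \eqref{eq:list}.
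\end{IEEEproof}

\subsection{From Lists to Codes}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:perm}]
\emph{Masking.} Fix \(\lambda\in(0,1)\). Form \(Y'\) by replacing the output \(Y\) with a new symbol \(*\), with probability \(\lambda\theta(Y)\). Extend \eqref{eq:Pi} to \((X,X',Y,Y')\) accordingly.

Under the law belonging to \(P\), let \(\alpha=\mathbb P(Y'=*)\), let \(P'\) be the law of \(X\) given \(Y'=*\), and put \(I_*=I(X;Y|Y'=*)\). Neither \(P'\) nor \(I_*\) depends on \(\lambda\). Uniformly for \(P\in\cU\) and small \(\eps\), the entries of \(P'\) are bounded below and \(\alpha\ge c\lambda\). Also \(I_*\ge c\eps\). Indeed, given \(X=x\) and \(Y'=*\), an output \(y\ne y_0\) has probability \(\eps g_x(y)f(y)(1+O(\eps))\), where \(f>0\) does not depend on \(x\), and the \(\bm g_x\) are distinct.

Fix \(\eps\) so that Lemma~\ref{lem:list} applies and \(I_*>2\ell\). We have \(I(X;Y')=I(P)-\alpha I_*\). If \(\delta_0\) is small, we can therefore choose \(\lambda\) so that
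\begin{equation}
R-I(X;Y')=\alpha\ell.
\label{eq:rate}
\end{equation}

\emph{Lists.} Fix a large \(u\). For a masked output \(\by'\), list the indices \(i\) for which the joint type of \((\bc_i,\by')\) is within \(u/\sqrt n\) of the law of \((X,Y')\) belonging to \(P_n\). We call this set of joint types the window. If the list is nonempty, \(\by'\) has \(m=\alpha n+o(n)\) masked coordinates.

Given \(\bc_i\), the joint probability of \(\by'\) and of the hidden outputs is the likelihood \(F_i\) of a weighted word of length \(m\). Its weight and composition depend only on the joint type of \((\bc_i,\by')\). By \eqref{eq:Pe} and homogeneity, \(M\Pe(\cC)\) is at least the sum over \(\by'\) of the quantities \(\cE\) of the lists. These lists satisfy the hypotheses of Lemma~\ref{lem:list}, except possibly the size bound.

\emph{Averaging over \(\by'\).} Fix a type class of \(\by'\). Let \(\nu\) count the list members of each joint type, and let \(N\) be its total mass. Let \(\bar\nu\) and \(\bar N\) be their averages over the class. The sum \(\sum\overline k_{ij}\) in \eqref{eq:list} is a PSD quadratic form \(\mathcal B(\nu,\nu)\), the same for all \(\by'\) in the class. By \eqref{eq:rate} and type counting, there is an integer \(N_0=e^{\ell m+o(m)}\) with \(\bar N\le N_0/n\).

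Split each list into at most \(1+N/N_0\) blocks of size at most \(N_0\), with counting measures \(\nu_1,\nu_2,\ldots\). Apply Lemma~\ref{lem:list} to each block and use superadditivity. Since \(\mathcal B\) is PSD,
\begin{equation}
\sum_j\mathcal B(\nu_j,\nu_j)\ge2\mathcal B(\nu,\bar\nu)-(1+N/N_0)\mathcal B(\bar\nu,\bar\nu).
\label{eq:blocks}
\end{equation}
The average of the right side over the class is at least \((1-1/n)\mathcal B(\bar\nu,\bar\nu)\).

\emph{The main term.} The measure \(\bar\nu\) is also the expected counting measure for a fixed \(\by'\) when the words are randomly permuted. As in \eqref{eq:barz},
\[
\sum_{\by'}\mathcal B(\bar\nu,\bar\nu)=\sum_{i,j}\overline z(\bc_i,\bc_j)\,\E\bigl[e^{-|L|/2}\mathbf1_{\mathcal W}\bigm|\mathcal T_i\times\mathcal T_j\bigr].
\]
Here \(\mathcal T_i\) is the type class of \(\bc_i\), and \(\mathcal W\) is the event that both words lie in the window.

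By the conditional limit theorem used for Lemma~\ref{lem:kernel}, \(\mathcal W\) fails with probability at most \(\delta(u)+o(1)\), where \(\delta(u)\to0\) as \(u\to\infty\). Given the two words and \(\by'\), Lemma~\ref{lem:llt} bounds \(\E e^{-|L|/2}\) by \(C_2n^{-1/2}\), with \(C_2\) independent of \(u\), outside an event of exponentially small probability. By Lemma~\ref{lem:kernel}(i), the main term is therefore at least
\[
\bigl(1-O(\delta(u))-o(1)\bigr)\sum_{i,j}\overline k(\bc_i,\bc_j).
\]

\emph{The remainder.} Across the window, the sizes of the type classes of \(\by'\) and the quantities \(\overline z_{ij}\) in \eqref{eq:list} vary by factors \(e^{o(n)}\). For the class nearest the center of the window, \(\bar N=e^{\ell m+o(n)}\). Each \(\by'\) in that class contributes at least \(\bar N^2\min\overline z_{ij}\) to \(\sum_{i,j}\overline z(\bc_i,\bc_j)\), with the minimum taken over the window. So the last terms of \eqref{eq:list} sum to at most \(e^{-\ell m/2+o(n)}\sum_{i,j}\overline z(\bc_i,\bc_j)\). This is negligible by Lemma~\ref{lem:kernel}(i). Letting \(u\to\infty\) proves \eqref{eq:perm}.
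\end{IEEEproof}

\section{Localization and Variational Proofs}
\label{app:loc}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:loc}]
We use the sphere-packing bound \cite[Ch.~10]{CsiszarKorner}. For a channel with positive entries, codes of rate \(R>0\) whose compositions tend to \(P\) have \(\Pe\ge e^{-nE_{\mathrm{sp}}(R,P)-o(n)}\), where
\begin{gather*}
E_{\mathrm{sp}}(R,P)=\max_{\rho\ge0}\{\Psi(\rho,P)-\rho R\},\\
\Psi(\rho,P)=\min_V\{D(V\|W|P)+\rho I(P,V)\}\le E_0(\rho).
\end{gather*}
The function \(E_{\mathrm{sp}}\) is jointly continuous for \(R>0\).

Let \(V\) be the channel from \(X\) to \(Y\) under \(\Pi_p\). For \(P\ne P^{\ast}\),
\begin{equation}
D(V\|W|P)+I(P)=-\log(p^\T\bZ p)-2D(P\|p)<R_0.
\label{eq:strict}
\end{equation}
Together with (A3), this gives
\begin{equation}
E_{\mathrm{sp}}(\Rc,P)<R_0-\Rc\qquad(P\ne P^{\ast}).
\label{eq:spstrict}
\end{equation}

Choose a compact neighborhood \(\cU\) of \(P^{\ast}\) and a constant \(\delta_0\) as in Theorem~\ref{thm:perm}. Shrink \(\cU\) so that \(I(P)<\Rc+\delta_0/2\) on it. By \eqref{eq:spstrict} and compactness, there is a positive \(R_1\in(\Rc-\delta_0/2,\Rc)\) such that
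\begin{equation}
E_{\mathrm{sp}}(R,P)<R_0-R
\label{eq:spR}
\end{equation}
for all \(R\in(R_1,\Rc)\) and all \(P\) outside the interior of \(\cU\).

Inequality \eqref{eq:spR} also holds if \(I(P)\le R<\Rc\). In that case \(P\ne P^{\ast}\). For \(\rho\le1\), use \eqref{eq:spstrict}. For \(\rho\ge1\), use \(\Psi(\rho,P)-\rho R\le D(V\|W|P)+I(P)-R\) and \eqref{eq:strict}.

Partition the simplex by a grid of mesh \(n^{-1/2}\). We claim that, for some \(C\) and all large \(n\), a cell at distance \(u/\sqrt n\) from \(P^{\ast}\) contains at most a fraction
\[
\max\{Ce^{-c_0u^2/2},\,n^{-q}\}
\]
of the words. Summing over the cells then gives tightness.

Suppose the claim fails. Along a subsequence there are cells, converging to some \(P\), whose fractions \(f\) satisfy \(f\ge n^{-q}\) and \(f^2e^{c_0u^2}\to\infty\). The words in such a cell form a subcode of rate \(R\). If \eqref{eq:spR} holds at \(P\), the sphere-packing bound for this subcode gives \(\Pe(\cC)/B_n\to\infty\). Otherwise \(P\) is interior to \(\cU\) and \(I(P)-\delta_0<R<I(P)\). Then Theorem~\ref{thm:perm} and Lemma~\ref{lem:kernel}(i) give \(\Pe(\cC)/B_n\ge cf^2e^{c_0u^2}\to\infty\). Both cases contradict \(\Pe(\cC)=O(B_n)\).
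\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:var}]
We have \(\bA^{-1}=\bC^{-1}+\bI\) and \(\bB^{-1}=\widetilde\bC^{-1}-\bI\). Hence \(\bB\succ\bA\succ0\) and \(\bS=\frac12(\bA^{-1}-\bB^{-1})\). Up to a positive constant,
\begin{equation}
\cG(\bt,\bt')=f(\bt)f(\bt')e^{\bt^\T(\bA+\bB)\bt'/2},\qquad f(\bt)=e^{-\bt^\T(\bB-\bA)\bt/4}.
\label{eq:Gfactor}
\end{equation}
This kernel is PSD.

We show that \(\int\cG(\bt,\cdot)\,d\mu^{\ast}\) does not depend on \(\bt\). A linear change of variables diagonalizes \(\bA\) and \(\bB\) simultaneously. For scalars \(b>a>0\) and \(\tau'\sim\mathcal N(0,(b-a)/(2ab))\), completing the square gives
\[
\E\exp\Bigl\{\frac a4(\tau+\tau')^2-\frac b4(\tau-\tau')^2\Bigr\}=\frac{2\sqrt{ab}}{a+b}.
\]
Now use \((\bI+\bC)\bA=\bC\), \((\bI-\widetilde\bC)\bB=\widetilde\bC\), and \(\bA^{-1}+\bB^{-1}=\bC^{-1}+\widetilde\bC^{-1}\). We obtain
\[
\int\cG(\bt,\cdot)\,d\mu^{\ast}=\frac{\sqrt{\det\bC\det\widetilde\bC}}{\det[(\bC+\widetilde\bC)/2]}=\frac{\sqrt{1+2\beta}}{1+\beta}.
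\]
The last step is the determinant formula for a rank-one update.

It follows that, for \(\mu\) of finite energy,
\[
\iint\cG\,d\mu\,d\mu-\frac{\sqrt{1+2\beta}}{1+\beta}=\iint\cG\,d(\mu-\mu^{\ast})\,d(\mu-\mu^{\ast})\ge0.
\]
If equality holds, expanding the exponential in \eqref{eq:Gfactor} shows that all moments of the signed measure \(f\cdot(\mu-\mu^{\ast})\) vanish. This measure has Gaussian tails, so it is zero. Hence \(\mu=\mu^{\ast}\).
\end{IEEEproof}

\section{Proof for AWGN Spherical Codes}
\label{app:awgn}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:awgn}]
Here \(k(\bc,\bc')=2Q(\sqrt{n\gamma(1-\bc^\T\bc')/2})\), where \(Q\) is the Gaussian tail. Let \(k_n\) be its mean for independent uniform unit vectors. Their inner product \(t\) has density \((1+o(1))\sqrt{n/(2\pi)}\,(1-t^2)^{(n-3)/2}\). The function \(\gamma t/4+\frac12\log(1-t^2)\) is maximized at \(\varrho\), with second derivative \(-(1+\varrho^2)/(1-\varrho^2)^2\). By Laplace's method, \(Mk_n/2\) is asymptotic to the right side of \eqref{eq:awgn}. The union bound gives \(\Pe^{\ast}\le Mk_n/2\). It remains to prove the converse.

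\emph{Lists.} The observation is equivalent to two independent observations \(\bm Y'\) and \(\bm Y''\), at SNRs \(\gamma-\eps\) and \(\eps\). Put
\[
v=\frac{1+\varrho}2,\qquad s^2=1+(\gamma-\eps)v,\qquad\alpha=\frac{v\sqrt{\gamma-\eps}}{s},\qquad\ell=\eps^{5/4}.
\]
At \(\eps=0\) we have \(\alpha^2=\varrho\), and \(\alpha^2\) has negative derivative in \(\eps\). Hence
\[
R(\eps)=\ell-\tfrac12\log(1-\alpha^2)
\]
takes every value slightly below \(\Rc\) at some small \(\eps>0\). We prove the converse at \(R=R(\eps)\). The proof needs only that \(\eps<\gamma\) and that \(\eps\) is below a threshold determined by a lower bound on \(1-\varrho\). For small \(\gamma\), every \(\eps\in(0,\gamma)\) is therefore allowed. Since \(R(\gamma)=\gamma^{5/4}\), this gives the last assertion of the theorem.

Fix a large \(u\). For \(\by'\) with \(|\|\by'\|-s\sqrt n|\le u\), let \(\alpha_i=\bc_i^\T\by'/\|\by'\|\). List the words with \(|\alpha_i-\alpha|\le u/\sqrt n\). Averaged over the direction of \(\by'\), the list size is \(e^{\ell n+o(n)}\).

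Let \(a_i\) be the density of \(\by'\) given \(\bc_i\). Let \(F_i\) be \(a_i\) times the density of \(\bm Y''\) given \(\bc_i\). Bars now denote averages over independent rotations fixing \(\by'\), for which \eqref{eq:sym} again holds. We prove \eqref{eq:list}, with \(m=n\), for any \(N\le e^{\ell n+o(n)}\) listed words.

\emph{Pairs.} Let \(\bc_i^\perp\) be the component of \(\bc_i\) orthogonal to \(\by'\). Put
\[
U_{ij}=\tfrac14n\eps\langle\bc_i^\perp,\bc_j^\perp\rangle,\qquad w_i=\sqrt{a_i}\,e^{-U_{ii}/2},\qquad D_{ij}=n\eps\|\bc_i-\bc_j\|^2,
\]
and \(w=\max_iw_i\). Under the law proportional to \(\sqrt{F_iF_j}\), the variable \(L\) is normal with mean \(\log(a_i/a_j)=O(\sqrt n)\) and variance \(D_{ij}\). Therefore \(k_{ij}=w_iw_je^{U_{ij}}\Omega_{ij}\), where
\[
\Omega_{ij}=e^{-n\eps(\alpha_i-\alpha_j)^2/8}\int_{\mathbb R}\frac{(a_i/a_j)^{\mathrm it}e^{-t^2D_{ij}/2}}{2\pi(t^2+1/4)}\,dt.
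\]
This kernel is PSD. The integral equals \(\E e^{-|L|/2}\), so \(e^{-O(\sqrt n)}\le\Omega_{ij}\le1\). The bounds \eqref{eq:mgf} hold by concentration on the sphere, and \(\overline k_{ij}\ge w^2e^{-O(\sqrt n)}\).

Choose an odd \(d=C\eps^2n+O(1)\) as in Step~4. The PSD kernel \(w_iw_j\mathsf e_d(U_{ij})\Omega_{ij}\) lies below \(k_{ij}\), and its rotation average is \((1-o(1))\overline k_{ij}\). Apply \eqref{eq:sym} and remove the diagonal:
\[
\sum_{i\ne j}k_{ij}\ge(1-o(1))\sum_{i,j}\overline k_{ij}-Nw^2e^{C\eps^2\log(1/\eps)n}.
\]

\emph{Triples.} A single pair \(i\ne j\) with \(U_{ij}\ge3\ell n\) proves \eqref{eq:list}. If there is none, then for distinct \(i,j,l\),
\begin{align*}
\int\min\{F_i,F_j,F_l\}
&\le\int(F_iF_jF_l)^{1/3}=(a_ia_ja_l)^{1/3}e^{-(D_{ij}+D_{il}+D_{jl})/18}\\
&\le w^2\exp\{-n\eps(1-\alpha^2)/12+4\ell n+O(\sqrt n)\}.
\end{align*}
For small \(\eps\), the sum over all triples is at most \(w^2\). Bonferroni's inequality gives
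\[
\mathsf S(F_1,\ldots,F_N)\ge\sum_{i<j}\min\{F_i,F_j\}-\sum_{i<j<l}\min\{F_i,F_j,F_l\},
\]
and \eqref{eq:list} follows.

\emph{Averaging.} Use \eqref{eq:blocks}, with the spheres of constant \(\|\by'\|\) in place of type classes and with \(\nu\) the counting measure of the \(\alpha_i\). The remainder in \eqref{eq:list} is exponentially small relative to the main term, as before. We obtain
\[
M\Pe(\cC)\ge\bigl(\tfrac12-o(1)\bigr)M^2k_n\,\mathbb P(\mathcal W).
\]
Here \(\mathbb P\) is the law of two independent uniform words and of the observations, weighted by the minimum of the two likelihoods. The event \(\mathcal W\) is that \(\|\bm Y'\|\) is in the chosen range and both words are listed.

Under \(\mathbb P\), Laplace's method shows that the inner product of the words is \(\varrho+O_{\mathbb P}(n^{-1/2})\). Given the words, \((\bm Y',\bm Y'')\) is standard Gaussian about the midpoint of the two signals, except in the one direction joining them. In that direction its deviation is \(O_{\mathbb P}(1)\). Hence \(\|\bm Y'\|=s\sqrt n+O_{\mathbb P}(1)\), and each word has inner product \(v\sqrt{n(\gamma-\eps)}+O_{\mathbb P}(1)\) with \(\bm Y'\). Thus \(\liminf_n\mathbb P(\mathcal W)\to1\) as \(u\to\infty\), which completes the proof.
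\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Zlatanov} N. Zlatanov, ``Beyond minimum distance: The optimal leading coefficient in the high-SNR error-probability expansion for AWGN spherical codes,'' arXiv:2608.25805, 2026.
\bibitem{SGB} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I and II,'' \emph{Inf. Control}, vol. 10, 1967.
\bibitem{Gallager68} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{Elias} P. Elias, ``Coding for noisy channels,'' \emph{IRE Conv. Rec.}, pt. 4, 1955.
\bibitem{Shannon} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol. 38, 1959.
\bibitem{AltugWagner} Y. Altu\u{g} and A. B. Wagner, ``Refinement of the random coding bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
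\bibitem{Gallager73} R. G. Gallager, ``The random coding bound is tight for the average code,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, 1973.
\bibitem{Honda} J. Honda, ``Exact asymptotics for the random coding error probability,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.
\bibitem{BargMcGregor} A. Barg and A. McGregor, ``Distance distribution of binary codes and the error probability of decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Burnashev06} M. V. Burnashev, ``Code spectrum and the reliability function: Binary symmetric channel,'' \emph{Probl. Inf. Transm.}, vol. 42, 2006.
\bibitem{Burnashev07} M. V. Burnashev, ``Code spectrum and the reliability function: Gaussian channel,'' \emph{Probl. Inf. Transm.}, vol. 43, 2007.
\bibitem{BenHaimLitsyn} Y. Ben-Haim and S. Litsyn, ``Improved upper bounds on the reliability function of the Gaussian channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
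\bibitem{SomekhBaruch} A. Somekh-Baruch, ``An upper bound on the reliability function of the DMC,'' arXiv:2209.00968, 2022.
\bibitem{Sidelnikov} V. M. Sidel'nikov, ``New bounds for densest packing of spheres in \(n\)-dimensional Euclidean space,'' \emph{Math. USSR-Sb.}, vol. 24, 1974.
\bibitem{CohnKumar} H. Cohn and A. Kumar, ``Universally optimal distribution of points on spheres,'' \emph{J. Amer. Math. Soc.}, vol. 20, 2007.
\bibitem{Komlos} J. Koml\'os, ``A strange pigeon-hole principle,'' \emph{Order}, vol. 7, 1990.
\bibitem{GnedenkoKolmogorov} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.
\bibitem{Stone} C. Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.
\bibitem{CsiszarKorner} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
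\end{thebibliography}

\end{document}
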